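\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,leftmargin=*}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\Cr}{C^\ast_{\mathrm r}(\Gamma)}
\newcommand{\rt}{\rtimes_{\mathrm r}}
\newcommand{\Fb}{\partial_F\Gamma}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
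\newcommand{\Pf}{\operatorname{Prob}_{\mathrm f}(\Gamma)}

\begin{document}

\title[Pure state extensions and \Cs-simplicity]{Unique extensions of pure states and \Cs-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a countable \Cs-simple group $\Gamma$ acting on a unital \Cs-algebra $D$, we determine when the inclusion $C^\ast_{\mathrm r}(\Gamma)\subseteq D\rtimes_{\mathrm r}\Gamma$ has a unique pseudo-expectation, and prove that this happens exactly when it is aperiodic. For separable $D$, it is also equivalent to a generic pure state of $C^\ast_{\mathrm r}(\Gamma)$ having a unique extension. The proof uses states at the top of the spectrum of a Markov operator, and leads to a Kishimoto-type characterisation of \Cs-simplicity. We deduce that a generic irreducible representation of $C^\ast_{\mathrm r}(\Gamma)$ extends uniquely, on the same Hilbert space, to the crossed product of any given metrisable boundary, and that $C^\ast_{\mathrm r}(\Gamma)$ is order dense in the crossed product of the Furstenberg boundary. Finally, for arbitrary countable groups, we show that pure infiniteness of reduced crossed products passes from a topologically free minimal action to all of its minimal extensions.
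\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Context and motivation}
Since the work of Kadison and Singer \cite{KS59}, the position of a \Cs-algebra $A$ inside a larger one $B$ has been studied through the extensions of its pure states. Following Nagy and Reznikoff \cite{NR14}, a unital inclusion $A\subseteq B$ has the \emph{almost extension property} if the pure states of $A$ that extend uniquely to $B$ are weak$^\ast$-dense among all pure states. It is \emph{aperiodic} if, for every $x\in B$, every non-zero hereditary \Cs-subalgebra $H\subseteq A$ and every $\varepsilon>0$, there is a positive element $a\in H$ of norm one with $\operatorname{dist}(axa,A)<\varepsilon$; this condition goes back to Kishimoto \cite{Kis81}. Finally, a \emph{pseudo-expectation} is a unital completely positive map from $B$ to Hamana's injective envelope $I(A)$ which fixes $A$ pointwise; see \cite{Ham79,Pit17,PZ15}.

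Kwa\'sniewski and Meyer \cite{KM22} proved the implications
\[
\text{almost extension property}\Longrightarrow\text{aperiodic}\Longrightarrow\text{unique pseudo-expectation},
\]
and reversed the first one for separable $B$. They reversed the second one when $B$ is a crossed product of a separable or type I coefficient algebra $A$. Their work leaves open for which other inclusions it can be reversed.

A reduced crossed product $D\rt\Gamma$ has a second distinguished subalgebra, namely $\Cr$. This inclusion underlies the boundary theory of \Cs-simple groups, that is, groups for which $\Cr$ is simple \cite{Ham85,KK17,BKKO17,AK20}. It is in general not generated by normalisers, so the methods developed for coefficient algebras do not apply. Zarikian recently studied its unique extension properties in \cite[Section~3.1]{Zar26}. He obtained complete characterisations for Abelian and for finite groups, whereas for general groups his necessary and his sufficient conditions differ. This leaves the following problem.

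\begin{problem*}
When does $\Cr\subseteq D\rt\Gamma$ have a unique pseudo-expectation, and does this force the inclusion to be aperiodic?
\end{problem*}

\subsection*{The main theorem}
We solve this problem for all actions of all countable \Cs-simple groups. We say that an action $\Gamma\curvearrowright D$ has the \emph{Dixmier property} if the norm-closed convex hull of every orbit contains a scalar. Boundary actions have this property, as do actions for which some amenable subgroup has a unique invariant state. The Furstenberg boundary of $\Gamma$ is denoted by $\Fb$.

\begin{introtheorem}\label{thm:main}
Let $\Gamma$ be a countable \Cs-simple group acting on a unital \Cs-algebra $D$. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action has the Dixmier property.
\item There is exactly one equivariant unital completely positive map $D\to C(\Fb)$.
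\item The inclusion $\Cr\subseteq D\rt\Gamma$ has a unique pseudo-expectation.
\item The inclusion $\Cr\subseteq D\rt\Gamma$ is aperiodic.
\end{enumerate}
If $D$ is separable, they are also equivalent to each of the following:
\begin{enumerate}[label=\textup{(\roman*)},start=5]
\item Some pure state of $\Cr$ has a unique state extension to $D\rt\Gamma$.
\item The pure states with a unique state extension to $D\rt\Gamma$ form a dense $G_\delta$-subset of the pure state space of $\Cr$.
\end{enumerate}
\end{introtheorem}

The implication (iv)$\Rightarrow$(iii) is taken from \cite{KM22}, and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) use standard boundary arguments; compare \cite{Zar26,AKN26}. The new part is the passage from (i) to (iv) and (vi). The difficulty is that (i) concerns averages of many conjugates, while (iv) asks for a single compression. A pure state typically has many extensions, and (i) only provides, for each of them separately, a conjugate on which it behaves well.

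Our approach is to start from a pure state $\omega$ at which the Markov operator of a symmetric random walk attains its norm. The equality case in Herz's majorisation principle \cite{Her70}, an argument of Perron--Frobenius type, shows that \emph{every} extension $\psi$ of $\omega$ to \emph{every} reduced crossed product satisfies
\[
|\psi(d\lambda_g)|\leq\|d\|\,\omega(\lambda_g).
\]
By the Powers averaging theorem of Haagerup and Kennedy \cite{Haa16,Ken20}, a single conjugation makes the right-hand side small on any given finite subset of $\Gamma\setminus\{e\}$. A linear combination of translates of the cyclic vector then behaves like a convex combination, for all extensions at once. Random walks were previously used to study \Cs-simplicity by Hartman and Kalantar \cite{HK23}, through the different notion of a stationary state.

\subsection*{A new characterisation of \Cs-simplicity}
For outer actions on simple \Cs-algebras, Kishimoto \cite{Kis81} showed how to suppress the terms $d\lambda_g$, $g\neq e$, by compressing with elements of $D$. For \Cs-simple groups, one element of $\Cr$ does this simultaneously for all actions and all coefficients.

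\begin{introtheorem}\label{thm:char}
For a countable group $\Gamma$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $\Gamma$ is \Cs-simple.
\item For every finite set $F\subseteq\Gamma\setminus\{e\}$ and every $\varepsilon>0$ there is a positive element $a\in\Cr$ of norm one such that, for every unital $\Gamma$-\Cs-algebra $D$,
\[
\|a\,d\lambda_g\,a\|_{D\rt\Gamma}\leq\varepsilon\|d\|\qquad\text{for all }d\in D,\ g\in F.
\]
\item The assertion in \textup{(ii)} holds for the single algebra $D=\ell^\infty(\Gamma)$.
\end{enumerate}
\end{introtheorem}

\subsection*{Applications of the main results}
A representation $\pi\colon A\to\mathcal B(\mathcal H)$ has the \emph{unique extension property} with respect to $B\supseteq A$ if it has only one unital completely positive extension $B\to\mathcal B(\mathcal H)$, and this extension is a $\ast$-homomorphism. For free groups, Kuhn and Steger \cite{KS01} exhibited irreducible representations with only one realisation on the boundary of the tree. Our first application shows that such behaviour is generic for every \Cs-simple group, and that it detects boundary actions.

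\begin{introtheorem}\label{thm:boundary}
Let $\Gamma$ be a countable \Cs-simple group acting minimally on a compact metrisable space $X$. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space $X$ is a $\Gamma$-boundary.
\item Some irreducible representation of $\Cr$ has the unique extension property with respect to $C(X)\rt\Gamma$.
\item This property holds for the GNS-representations of all states in a dense $G_\delta$-set of pure states of $\Cr$.
\end{enumerate}
\end{introtheorem}

Hamana proved that $C(\Fb)\rt\Gamma$ is an essential extension of $\Cr$ \cite{Ham85}. For \Cs-simple groups, we obtain the stronger conclusion that it is a \emph{regular extension} in the sense of \cite{Ham81}.

\begin{introcorollary}\label{cor:order}
Let $X$ be any boundary of a countable \Cs-simple group $\Gamma$. Every self-adjoint element $x\in C(X)\rt\Gamma$ is the least upper bound, in $C(X)\rt\Gamma$, of the set $\{a\in\Cr\mid a=a^\ast\leq x\}$.
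\end{introcorollary}

Our last application does not need \Cs-simplicity. Pure infiniteness of crossed products is usually derived from filling properties of the action \cite{LS96,JR00}, or from paradoxical towers in the group \cite{GGKN23}. Positivity of the Markov operator gives a permanence result which requires neither, and which involves no assumption on the dimension of the space or the amenability of the action.

\begin{introtheorem}\label{thm:pi}
Let $\Gamma$ be a countable group acting minimally and topologically freely on a compact Hausdorff space $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every non-zero positive element of $C(X)\rt\Gamma$ Cuntz-dominates a non-zero positive element of $\Cr$.
\item If $C(X)\rt\Gamma$ is purely infinite and simple, then so is $C(Y)\rt\Gamma$ for every minimal compact $\Gamma$-space $Y$ admitting a continuous equivariant map to $X$.
\end{enumerate}
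\end{introtheorem}

We stress that we do not solve the problem above for groups which are not \Cs-simple; for these, Theorem~\ref{thm:main} can fail as stated (Remark~\ref{rem:finite}).

\section{Preliminaries and notation}

\subsection{General notation}
Throughout, $\Gamma$ is a countable discrete group with neutral element $e$. We abbreviate $A:=\Cr\subseteq\mathcal B(\ell^2(\Gamma))$ and denote its canonical trace by $\tau$. The state space $S(A)$ and the pure state space $P(A)$ carry the weak$^\ast$-topology. Since $A$ is separable, $P(A)$ is a Polish space. Inner products are linear in the second variable, and ``ucp'' stands for unital completely positive.

We write $\precsim$ for Cuntz subequivalence. If $a,b\geq0$ and $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$; see \cite[Proposition~2.2]{Ror92}. A unital \Cs-algebra other than $\mathbb C$ is purely infinite and simple if and only if $1\precsim b$ for each of its non-zero positive elements $b$.

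\subsection{Reduced crossed products}
Let $\alpha$ be an action of $\Gamma$ on a unital \Cs-algebra $D\subseteq\mathcal B(\mathcal H)$. The reduced crossed product $D\rt\Gamma$ acts faithfully on $\ell^2(\Gamma,\mathcal H)$ by
\begin{equation}\label{eq:regular}
(d\xi)(x)=\alpha_{x^{-1}}(d)\xi(x),\qquad(\lambda_g\xi)(x)=\xi(g^{-1}x).
\end{equation}
It contains $A$, and carries a faithful conditional expectation $\mathbb E$ onto $D$ with $\mathbb E(d\lambda_g)=0$ for $g\neq e$. An equivariant ucp map $\Phi\colon D\to D'$ induces a ucp map $d\lambda_g\mapsto\Phi(d)\lambda_g$ of the reduced crossed products; see \cite[Section~4.1]{BO08}. We identify $\ell^\infty(\Gamma)\rt\Gamma$ with the \Cs-algebra on $\ell^2(\Gamma)$ generated by $A$ and the multiplication operators.

Let $\Pf$ be the set of finitely supported probability measures on $\Gamma$. For $\mu\in\Pf$ and $d\in D$ put $\mu\cdot d:=\sum_s\mu(s)\alpha_s(d)$, so that $(\nu\ast\mu)\cdot d=\nu\cdot(\mu\cdot d)$.

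\subsection{Boundaries and \Cs-simplicity}\label{sub:boundaries}
An action on a compact Hausdorff space $X$ is \emph{topologically free} if the points with trivial stabiliser are dense. We call $X$ a \emph{boundary} if the weak$^\ast$-closure of the orbit of each probability measure contains all point masses. The boundaries are precisely the factors of $\Fb$. We use the following facts from \cite{Ham79,Ham85,KK17}. Every unital $\Gamma$-\Cs-algebra admits an equivariant ucp map to $C(\Fb)$. There is a $\ast$-embedding $C(\Fb)\rt\Gamma\subseteq I(A)$ fixing $A$. A ucp map on $I(A)$ is completely isometric as soon as its restriction to $A$ is.

\begin{theorem}[\cite{KK17,BKKO17,Haa16,Ken20}]\label{thm:known}
Each of the following conditions is equivalent to \Cs-simplicity of $\Gamma$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The action of $\Gamma$ on $\Fb$ is free.
\item For every $b\in A$, the closed convex hull of $\{\lambda_tb\lambda_t^\ast\mid t\in\Gamma\}$ contains $\tau(b)1$.
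\item There is no amenable subgroup $\Lambda\leq\Gamma$ all of whose conjugates meet one fixed finite subset of $\Gamma\setminus\{e\}$.
\end{enumerate}
In this case, $C(X)\rt\Gamma$ is simple for every minimal compact $\Gamma$-space $X$.
\end{theorem}

Given an open set $U\subseteq\Fb$ and $\delta>0$, we call $\mu\in\Pf$ \emph{$(U,\delta)$-concentrated} if
\[
\mu(\{s\in\Gamma\mid s^{-1}z\in U\})\geq1-\delta^2\qquad\text{for every }z\in\Fb .
\]

\begin{lemma}\label{lem:conc}
For every non-empty open set $U\subseteq\Fb$ and every $\delta>0$ there is a $(U,\delta)$-concentrated measure. Any such measure $\mu$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The measure $\nu\ast\mu$ is $(U,\delta)$-concentrated for every $\nu\in\Pf$.
\item $\|\mu\cdot f\|\leq\sup_U|f|+\delta^2\|f\|$ for every $f\in C(\Fb)$.
\item If $U\cap gU=\emptyset$, then $\sum_s\sqrt{\mu(s)\mu(sg)}\leq2\delta$.
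\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_0\in U$ and a continuous function $0\leq k\leq1_U$ with $k(z_0)=1$. It suffices to find $\mu$ for which $\mu\cdot k$ lies in the open convex set $\{u\in C(\Fb,\mathbb R)\mid\min u>1-\delta^2\}$. If there is none, the Hahn--Banach theorem separates this set from $\Pf\cdot k$ by a non-zero functional which is bounded below on the former, and hence positive. After normalising, we obtain a probability measure $\theta$ with $\int\alpha_s(k)\,d\theta\leq1-\delta^2$ for all $s$. This is impossible, because the point mass at $z_0$ lies in the orbit closure of $\theta$.

Assertions (a) and (b) are immediate from the definition. For (c), put $T:=\{s\mid s^{-1}z_0\in U\}$. If both $s$ and $sg$ were in $T$, then $s^{-1}z_0\in U\cap gU$. Thus every $s$ satisfies $s\notin T$ or $sg\notin T$, and the Cauchy--Schwarz inequality bounds the sum by $2\mu(\Gamma\setminus T)^{1/2}\leq2\delta$.
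\end{proof}

\subsection{Extensions of pure states}
Let $A\subseteq B$ be a unital inclusion. For $\sigma\in S(A)$, let $\Ext(\sigma)$ be the compact set of states of $B$ extending $\sigma$, and put
\[
\osc_\sigma(x):=\max\{|\psi(x)-\psi'(x)|\mid\psi,\psi'\in\Ext(\sigma)\}\qquad(x\in B).
\]
This is a seminorm in $x$, bounded by $2\|x\|$. If $\sigma_i\to\sigma$ and $\psi_i\in\Ext(\sigma_i)$, then all cluster points of $(\psi_i)$ lie in $\Ext(\sigma)$. Hence $\osc_\sigma(x)$ is upper semicontinuous in $\sigma$, and so is $\max_{\psi\in\Ext(\sigma)}\|x\|_\psi$, where $\|x\|_\psi:=\psi(x^\ast x)^{1/2}$.

For a state $\psi$ of $A$ or of $B$, and $y\in A$ with $\psi(y^\ast y)>0$, we write
\[
\psi_y:=\psi(y^\ast y)^{-1}\psi(y^\ast\,\cdot\,y).
\]
The next three lemmas are standard; we include their short proofs.

\begin{lemma}\label{lem:transport}
Let $\sigma\in P(A)$ and $y\in A$ with $\sigma(y^\ast y)>0$. Then $\sigma_y$ is pure and $\Ext(\sigma_y)=\{\psi_y\mid\psi\in\Ext(\sigma)\}$. In particular,
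\[
\osc_{\sigma_y}(x)=\sigma(y^\ast y)^{-1}\osc_\sigma(y^\ast xy)\qquad\text{for all }x\in B.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma(y^\ast y)=1$. Kadison's transitivity theorem provides a unitary $u\in A$ with $\|u-y\|_\sigma=0$. Then $\sigma_y=\sigma_u$ is pure. Every $\psi\in\Ext(\sigma)$ satisfies $\|u-y\|_\psi=0$, and hence $\psi_y=\psi_u$. Finally, $\psi\mapsto\psi_u$ maps $\Ext(\sigma)$ bijectively onto $\Ext(\sigma_u)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $W\subseteq S(A)$ be an open set containing a pure state. There exist $y\in A$, a finite set $F\subseteq\Gamma\setminus\{e\}$ and $\delta_0>0$ such that every $\sigma\in S(A)$ with $|\sigma(\lambda_g)|\leq3\delta_0$ for all $g\in F$ satisfies $\sigma(y^\ast y)>1/2$ and $\sigma_y\in W$.
\end{lemma}

\begin{proof}
Pure states are limits of vector states in any faithful representation \cite[3.4.1]{Dix77}. As $A\delta_e$ is dense in $\ell^2(\Gamma)$, there is $y\in A$ with $\tau(y^\ast y)=1$ and $\tau_y\in W$. The two conclusions hold for $\sigma$ in a neighbourhood of $\tau$, and the conditions in the statement describe a neighbourhood basis at $\tau$.
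\end{proof}

\begin{lemma}\label{lem:excision}
Let $\sigma\in P(A)$, and let $H\subseteq A$ be a hereditary \Cs-subalgebra with $\|\sigma|_H\|=1$. There is a net $(a_i)$ of positive elements of norm one in $H$ such that, for every unital inclusion $A\subseteq B$ and every $x\in B$,
\[
\limsup_i\|a_ixa_i\|\leq2\max_{\psi\in\Ext(\sigma)}|\psi(x)|.
\]
\end{lemma}

\begin{proof}
The restriction $\sigma|_H$ is a pure state, and $\sigma$ is its only state extension to $A$. By \cite[Proposition~2.2]{AAP86}, there is a net $(a_i)$ of positive elements of norm one in $H$ with $\|a_iba_i-\sigma(b)a_i^2\|\to0$ for all $b\in H$. Given $x\in B$, choose states $\varphi_i$ of $B$ with $\|a_ixa_i\|\leq2|\varphi_i(a_ixa_i)|$. Pass to a subnet along which the upper limit is attained and $\varphi_i(a_i\,\cdot\,a_i)$ converges to a positive functional $\varphi$. Then $\varphi(1)\leq1$ and $\varphi(b)=\varphi(1)\sigma(b)$ for $b\in H$. Hence $\varphi=\varphi(1)\psi$ for some $\psi\in\Ext(\sigma)$, and the upper limit is at most $2|\varphi(x)|\leq2|\psi(x)|$.
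\end{proof}

\section{Ground states and the almost extension property}

In this section we prove Theorem~\ref{thm:main}. The two main steps are Proposition~\ref{prop:ground}, which controls all extensions of a ground state, and Proposition~\ref{prop:super}, which converts an average into a pure state.

Let $m$ be a probability measure on $\Gamma$ with $m(g)=m(g^{-1})>0$ for all $g\in\Gamma$. We call $h:=\sum_gm(g)\lambda_g\in A$ a \emph{Markov operator}. It is a self-adjoint contraction satisfying
\begin{equation}\label{eq:modulus}
|\langle\xi,h\xi\rangle|\leq\langle|\xi|,h|\xi|\rangle\qquad\text{for all }\xi\in\ell^2(\Gamma).
\end{equation}
In particular, $\|h\|$ belongs to the spectrum of $h$.

\begin{definition}
A \emph{ground state} is a pure state $\omega$ of $A$ such that $\omega(h)=\|h\|$ for some Markov operator $h$.
\end{definition}

Ground states exist, since the states taking the value $\|h\|$ at $h$ form a non-empty closed face of $S(A)$.

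\begin{proposition}\label{prop:ground}
Let $\omega$ be a ground state. Then $\omega(\lambda_g)\geq0$ for all $g\in\Gamma$. Moreover, if $D$ is a unital $\Gamma$-\Cs-algebra and $\psi$ is a state of $D\rt\Gamma$ extending $\omega$, then
\[
|\psi(d\lambda_g)|\leq\|d\|\,\omega(\lambda_g)\qquad\text{for all }d\in D,\ g\in\Gamma.
\]
\end{proposition}

\begin{proof}
Represent $D$ faithfully and with infinite multiplicity on $\mathcal H$. The vector states of the representation \eqref{eq:regular} then form a convex set, which is weak$^\ast$-dense in the state space of $D\rt\Gamma$. Choose unit vectors $\xi_i\in\ell^2(\Gamma,\mathcal H)$ whose states converge to $\psi$, and define unit vectors $\zeta_i\in\ell^2(\Gamma)$ by $\zeta_i(x):=\|\xi_i(x)\|$. Then
\[
|\langle\xi_i,d\lambda_g\xi_i\rangle|\leq\|d\|\sum_{x\in\Gamma}\|\xi_i(x)\|\,\|\xi_i(g^{-1}x)\|=\|d\|\,\langle\zeta_i,\lambda_g\zeta_i\rangle .
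\]
Thus any cluster point $\varphi\in S(A)$ of the vector states of the $\zeta_i$ satisfies
\begin{equation}\label{eq:major}
|\psi(d\lambda_g)|\leq\|d\|\,\varphi(\lambda_g)\qquad\text{for all }d\in D,\ g\in\Gamma.
\end{equation}
In particular, $|\omega(\lambda_g)|\leq\varphi(\lambda_g)$. If $h=\sum_gm(g)\lambda_g$ is a Markov operator with $\omega(h)=\|h\|$, it follows that
\[
\|h\|=\sum_gm(g)\operatorname{Re}\omega(\lambda_g)\leq\sum_gm(g)\varphi(\lambda_g)=\varphi(h)\leq\|h\|.
\]
Since all $m(g)$ are strictly positive, $\operatorname{Re}\omega(\lambda_g)=\varphi(\lambda_g)\geq|\omega(\lambda_g)|$ for every $g$. Therefore $\omega=\varphi$, and \eqref{eq:major} gives both assertions.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $\Gamma$ is \Cs-simple. For every finite set $F\subseteq\Gamma\setminus\{e\}$ and every $\varepsilon>0$ there is a ground state $\omega$ with $\omega(\lambda_g)<\varepsilon$ for all $g\in F$.
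\end{lemma}

\begin{proof}
Let $\omega_0$ be a ground state and put $b:=\sum_{g\in F}\lambda_g$, so that $\tau(b)=0$. By Theorem~\ref{thm:known}(b), some convex combination of the non-negative numbers $\omega_0(\lambda_tb\lambda_t^\ast)$, $t\in\Gamma$, is smaller than $\varepsilon$. Hence $\omega_0(\lambda_tb\lambda_t^\ast)<\varepsilon$ for one $t$. The class of Markov operators is invariant under conjugation by $\lambda_t$, so $\omega:=\omega_0(\lambda_t\,\cdot\,\lambda_t^\ast)$ is a ground state. The non-negative numbers $\omega(\lambda_g)$, $g\in F$, have sum smaller than $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:super}
Suppose that $\Gamma$ is \Cs-simple. Let $F\subseteq\Gamma\setminus\{e\}$ be finite, let $U\subseteq\Fb$ be a non-empty open set with $U\cap gU=\emptyset$ for all $g\in F$, and let $\mu\in\Pf$ be $(U,\delta)$-concentrated. There is $\sigma\in P(A)$ such that, for every unital $\Gamma$-\Cs-algebra $D$, every state $\psi$ of $D\rt\Gamma$ extending $\sigma$, and all $d\in D$ and $g\in F$,
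\[
|\psi(d)|\leq\|\mu\cdot d\|+\delta\|d\|\qquad\text{and}\qquad|\psi(d\lambda_g)|\leq3\delta\|d\|.
\]
\end{proposition}

\begin{proof}
Put $K:=\supp(\mu)$ and $c:=\sum_{t\in K}\mu(t)^{1/2}\lambda_t^\ast$. For $g\in F\cup\{e\}$ we have
\begin{equation}\label{eq:expand}
c^\ast d\lambda_gc=\sum_{s,t\in K}\sqrt{\mu(s)\mu(t)}\,\alpha_s(d)\lambda_{sgt^{-1}},
\end{equation}
and the scalar coefficients in this sum add up to at most $|K|$. By Lemma~\ref{lem:small}, there is a ground state $\omega$ with $\omega(\lambda_k)<\delta/|K|$ for every $k\neq e$ in the finite set $K(F\cup\{e\})K^{-1}$. Since $\omega$ is non-negative on group elements, \eqref{eq:expand} with $d=1$ and $g=e$ shows that $\omega(c^\ast c)\geq1$. Set $\sigma:=\omega_c$.

By Lemma~\ref{lem:transport}, $\sigma$ is pure and each $\psi\in\Ext(\sigma)$ has the form $\varphi_c$ with $\varphi\in\Ext(\omega)$. Applying Proposition~\ref{prop:ground} to the terms of \eqref{eq:expand} with $t\neq sg$, we obtain
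\[
|\psi(d\lambda_g)|\leq|\varphi(c^\ast d\lambda_gc)|\leq\Bigl\|\sum_s\sqrt{\mu(s)\mu(sg)}\,\alpha_s(d)\Bigr\|+\delta\|d\|.
\]
For $g=e$, the sum inside the norm is $\mu\cdot d$. For $g\in F$, its norm is at most $2\delta\|d\|$ by Lemma~\ref{lem:conc}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $B:=D\rt\Gamma$ and consider the auxiliary condition
\begin{itemize}
\item[$(\ast)$] for all $x\in B$ and $\varepsilon>0$, the open set $\{\sigma\in P(A)\mid\osc_\sigma(x)<\varepsilon\}$ is dense in $P(A)$.
\end{itemize}
We first show that (i)$\Rightarrow(\ast)\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i).

\medskip
\emph{\textup{(i)}$\Rightarrow(\ast)$.} Let $W\subseteq S(A)$ be an open set containing a pure state, and take $y$, $F$ and $\delta_0$ from Lemma~\ref{lem:dense}. After enlarging $F$, there are $d_g\in D$, $g\in F\cup\{e\}$, with
\[
\Bigl\|y^\ast xy-d_e-\sum_{g\in F}d_g\lambda_g\Bigr\|<\frac\varepsilon8 .
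\]
Choose $0<\delta\leq\delta_0$ with $\delta\bigl(1+2\|d_e\|+3\sum_{g\in F}\|d_g\|\bigr)<\varepsilon/8$. As $\Gamma$ acts freely on $\Fb$, there is a non-empty open set $U$ with $U\cap gU=\emptyset$ for $g\in F$. Let $\mu_0$ be $(U,\delta)$-concentrated. The Dixmier property, applied to $\mu_0\cdot d_e$, yields $\nu\in\Pf$ and a scalar $t$ with $|t|\leq\|d_e\|$ such that $\mu:=\nu\ast\mu_0$ satisfies $\|\mu\cdot(d_e-t)\|<\delta$.

By Lemma~\ref{lem:conc}(a), Proposition~\ref{prop:super} applies to $\mu$. The resulting pure state $\sigma$ satisfies $|\sigma(\lambda_g)|\leq3\delta_0$ for $g\in F$, so that $\sigma(y^\ast y)>1/2$ and $\sigma_y\in W$. For every $\psi\in\Ext(\sigma)$,
\[
|\psi(y^\ast xy)-t|\leq\frac\varepsilon8+|\psi(d_e-t)|+\sum_{g\in F}|\psi(d_g\lambda_g)|<\frac\varepsilon4 .
\]
Hence $\osc_\sigma(y^\ast xy)<\varepsilon/2$, and Lemma~\ref{lem:transport} gives $\osc_{\sigma_y}(x)<\varepsilon$.

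\medskip
\emph{$(\ast)\Rightarrow$\textup{(iv)}.} Let $H\subseteq A$ be a non-zero hereditary \Cs-subalgebra, $x\in B$ and $\varepsilon>0$. Pick $y\in H$ of norm one. The pure states with $\sigma(y^\ast y)>1/2$ form a non-empty open set, so one of them satisfies $\osc_\sigma(y^\ast xy)<\varepsilon/4$. Then $\osc_{\sigma_y}(x)<\varepsilon/2$, and evaluating on an approximate unit of $H$ shows that $\|\sigma_y|_H\|=1$. Let $t$ be the value at $x$ of one extension of $\sigma_y$. Lemma~\ref{lem:excision}, applied to $\sigma_y$ and $x-t$, provides a positive element $a\in H$ of norm one with $\|axa-ta^2\|<\varepsilon$.

\medskip
\emph{\textup{(iv)}$\Rightarrow$\textup{(iii)}.} Every aperiodic inclusion has a unique pseudo-expectation by \cite[Theorem~3.6]{KM22}.

\medskip
\emph{\textup{(iii)}$\Rightarrow$\textup{(ii)}.} Equivariant ucp maps $\Phi\colon D\to C(\Fb)$ exist. Each of them induces a pseudo-expectation $B\to C(\Fb)\rt\Gamma\subseteq I(A)$ whose restriction to $D$ is $\Phi$.

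\medskip
\emph{\textup{(ii)}$\Rightarrow$\textup{(i)}.} Suppose that the closed convex hull of the orbit of $d\in D$ contains no scalar. Being bounded, it has positive distance from $\mathbb C1$. Hence there is $\ell\in D^\ast$ with $\ell(1)=0$ and $\operatorname{Re}\ell(\alpha_g(d))\geq1$ for all $g$. Write $\ell=\sum_{j=1}^4c_j\varphi_j$ with states $\varphi_j$ and scalars $c_j$; then $\sum_jc_j=0$. The maps $P_j\colon D\to\ell^\infty(\Gamma)$ given by $P_j(b)(g):=\varphi_j(\alpha_{g^{-1}}(b))$ are equivariant and ucp. Let $R\colon\ell^\infty(\Gamma)\to C(\Fb)$ be an equivariant ucp map. By (ii), the four maps $R\circ P_j$ coincide, so $R$ annihilates $\sum_jc_jP_j(d)$. This is impossible, as the real part of this function is at least $1$.

\medskip
Finally, let $D$ be separable, and let $(x_n)$ be dense in $B$. A pure state $\sigma$ extends uniquely if and only if $\osc_\sigma(x_n)<1/k$ for all $n,k\geq1$. Thus $(\ast)$ implies (vi) by Baire's theorem, and (vi) clearly implies (v). If $\sigma\in P(A)$ extends uniquely, then by Lemma~\ref{lem:transport} so do all vector states of its GNS-representation. This representation is faithful because $A$ is simple, so these states are dense in $P(A)$. Hence (v) implies $(\ast)$.
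\end{proof}

\begin{remark}\label{rem:finite}
Let $\Gamma$ be a finite non-Abelian group acting on $D=\ell^\infty(\Gamma)$ by translation. Conditions (i) and (ii) of Theorem~\ref{thm:main} hold. However, $D\rt\Gamma=\mathcal B(\ell^2(\Gamma))$ admits more than one conditional expectation onto $A$, since some irreducible representation occurs in $\ell^2(\Gamma)$ with multiplicity at least two. So \Cs-simplicity cannot simply be omitted from the theorem.
\end{remark}

\section{A new characterisation of \Cs-simplicity}

The forward implication of Theorem~\ref{thm:char} follows by excising a ground state. For the converse, we use that right translations preserve the approximate fixed vectors of an element of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{\textup{(i)}$\Rightarrow$\textup{(ii)}.} We may assume that $F\neq\emptyset$. By Lemma~\ref{lem:small}, there is a ground state $\omega$ with $\omega(\lambda_g)<\varepsilon/3$ for $g\in F$. Let $(a_i)$ be the net given by Lemma~\ref{lem:excision} for $\omega$ and $H=A$. Suppose that no $a_i$ has the required property. For each $i$ there are then a unital $\Gamma$-\Cs-algebra $D_i$ and a contraction $d_i\in D_i$ with $\max_{g\in F}\|a_id_i\lambda_ga_i\|>\varepsilon$. Consider the contraction $d:=(d_i)_i$ in $D:=\prod_iD_i$. The coordinate maps induce contractions $D\rt\Gamma\to D_i\rt\Gamma$, so $\max_{g\in F}\|a_id\lambda_ga_i\|>\varepsilon$ for all $i$. On the other hand, Lemma~\ref{lem:excision} and Proposition~\ref{prop:ground} give $\limsup_i\|a_id\lambda_ga_i\|\leq2\varepsilon/3$ for each $g\in F$, a contradiction.

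\medskip
The implication (ii)$\Rightarrow$(iii) is trivial.

\medskip
\emph{\textup{(iii)}$\Rightarrow$\textup{(i)}.} Suppose that $\Gamma$ is not \Cs-simple. By Theorem~\ref{thm:known}(c), there are an amenable subgroup $\Lambda\leq\Gamma$ and a finite set $F\subseteq\Gamma\setminus\{e\}$ meeting every conjugate of $\Lambda$. We write $\mathbf E$ for probabilistic expectation, and put $\kappa:=\exp(2\,\mathbf E\log|Z|)>0$, where $Z$ is a standard complex Gaussian variable. By Jensen's inequality, any two standard complex Gaussian variables $Z$ and $Z'$, whatever their joint law, satisfy
\begin{equation}\label{eq:jensen}
\mathbf E|ZZ'|\geq\kappa.
\end{equation}
Fix $0<\varepsilon<\kappa/(6|F|)$ and take $a$ as in (iii). There is a finitely supported unit vector $\eta\in\ell^2(\Gamma)$ with $\|a\eta-\eta\|<\varepsilon$. For a suitable $g\in F$, the set $Y:=\{y\in\supp(\eta)\mid y^{-1}gy\in\Lambda\}$ satisfies $\sum_{y\in Y}|\eta(y)|^2\geq1/|F|$. By amenability, there is a non-empty finite set $K\subseteq\Lambda$ with $|K\cap y^{-1}gyK|\geq|K|/2$ for all $y\in Y$.

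Let $(Z_k)_{k\in K}$ be independent standard complex Gaussian variables, and define a random vector $\xi\in\ell^2(\Gamma)$ by
\[
\xi(x):=|K|^{-1/2}\sum_{k\in K}Z_k\,\eta(xk^{-1}).
\]
Since $a$ commutes with right translations, $\mathbf E\|\xi\|^2=1$ and $\mathbf E\|a\xi-\xi\|^2<\varepsilon^2$. For each value of $\xi$ there is $f\in\ell^\infty(\Gamma)$ of modulus one with $\langle|\xi|,\lambda_g|\xi|\rangle=\langle\xi,f\lambda_g\xi\rangle$. Replacing $\xi$ by $a\xi$ in both entries of the latter expression gives
\[
\langle|\xi|,\lambda_g|\xi|\rangle\leq\varepsilon\|\xi\|^2+2\|\xi\|\,\|a\xi-\xi\|,
\]
and therefore $\mathbf E\langle|\xi|,\lambda_g|\xi|\rangle\leq3\varepsilon$.

For a lower bound, note that $\xi(x)$ is a complex Gaussian variable with variance $p(x):=|K|^{-1}\sum_y|\eta(y)|^21_{yK}(x)$. Both $p(x)$ and $p(g^{-1}x)$ are at least $|K|^{-1}\sum_{y\in Y}|\eta(y)|^21_{yK\cap gyK}(x)$. By \eqref{eq:jensen},
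\[
\mathbf E\langle|\xi|,\lambda_g|\xi|\rangle\geq\kappa\sum_x\sqrt{p(x)p(g^{-1}x)}\geq\kappa\sum_{y\in Y}|\eta(y)|^2\frac{|yK\cap gyK|}{|K|}\geq\frac{\kappa}{2|F|}.
\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\section{Boundary actions}

For a boundary action, the measure in Proposition~\ref{prop:super} can be chosen so that all extensions of $\sigma$ are concentrated near one point. This is what makes the extension of the GNS-representation multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Write $B:=C(X)\rt\Gamma$.

\medskip
\emph{\textup{(i)}$\Rightarrow$\textup{(iii)}.} We regard $C(X)$ as an invariant subalgebra of $C(\Fb)$. For $\sigma\in P(A)$ and $x\in B$ put
\[
\beta_\sigma(x):=\inf_{a\in A}\ \max_{\psi\in\Ext(\sigma)}\|x-a\|_\psi .
\]
This quantity is $1$-Lipschitz in $x$ and upper semicontinuous in $\sigma$. We claim that, for all $x\in B$ and $\varepsilon>0$, the open set $\{\sigma\in P(A)\mid\beta_\sigma(x)<\varepsilon\}$ is dense.

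Let $W\subseteq S(A)$ be an open set containing a pure state, and take $y$, $F$ and $\delta_0$ from Lemma~\ref{lem:dense}. Choose a finite set $S\subseteq\Gamma$ and functions $f_s\in C(X)$ with $\|xy-\sum_{s\in S}\lambda_sf_s\|<\varepsilon/4$. Fix $z_0\in\Fb$, and put
\[
a:=\sum_{s\in S}f_s(z_0)\lambda_s\in A,\qquad k_s:=|f_s-f_s(z_0)|^2\in C(X).
\]
Given $0<\delta\leq\delta_0$, choose an open neighbourhood $U$ of $z_0$ on which all $k_s$ are smaller than $\delta$, and which satisfies $U\cap gU=\emptyset$ for $g\in F$. Apply Proposition~\ref{prop:super} to a $(U,\delta)$-concentrated measure. The resulting pure state $\sigma$ satisfies $\sigma(y^\ast y)>1/2$ and $\sigma_y\in W$. By Lemma~\ref{lem:conc}(b), every $\psi\in\Ext(\sigma)$ satisfies $\psi(k_s)\leq\delta+(\delta^2+\delta)\|k_s\|$. Thus, if $\delta$ is small enough,
\[
\|xy-a\|_\psi\leq\frac\varepsilon4+\sum_{s\in S}\psi(k_s)^{1/2}<\frac\varepsilon2\qquad\text{for all }\psi\in\Ext(\sigma).
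\]
By Kadison's transitivity theorem there is $a'\in A$ with $\|a'y-a\|_\sigma=0$. Then
\[
\|x-a'\|_{\psi_y}=\sigma(y^\ast y)^{-1/2}\|xy-a\|_\psi\leq\varepsilon/\sqrt2
\]
for all $\psi\in\Ext(\sigma)$. Lemma~\ref{lem:transport} gives $\beta_{\sigma_y}(x)<\varepsilon$, proving the claim.

As $B$ is separable, the pure states with $\beta_\sigma=0$ form a dense $G_\delta$-set. Let $\sigma$ be one of them. From $|\psi(x)-\sigma(a)|\leq\|x-a\|_\psi$ we get $\osc_\sigma\leq2\beta_\sigma=0$, so $\sigma$ has a unique extension $\psi$. Let $(\widetilde\pi,\mathcal H,\xi)$ be the GNS-representation of $\psi$. The equality $\beta_\sigma=0$ says that $\widetilde\pi(A)\xi$ is dense in $\mathcal H$. Hence $\pi:=\widetilde\pi|_A$ is the GNS-representation of $\sigma$. If $\Theta\colon B\to\mathcal B(\mathcal H)$ is any ucp extension of $\pi$, then $A$ lies in its multiplicative domain and $\langle\xi,\Theta(\cdot)\xi\rangle=\psi$. Consequently,
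\[
\langle\pi(a)\xi,\Theta(x)\pi(b)\xi\rangle=\psi(a^\ast xb)=\langle\pi(a)\xi,\widetilde\pi(x)\pi(b)\xi\rangle
\]
for all $a,b\in A$ and $x\in B$. Thus $\Theta=\widetilde\pi$.

\medskip
The implication (iii)$\Rightarrow$(ii) is trivial.

\medskip
\emph{\textup{(ii)}$\Rightarrow$\textup{(i)}.} Let $\pi\colon A\to\mathcal B(\mathcal H)$ have the unique extension property, and extend it to a ucp map $\iota\colon I(A)\to\mathcal B(\mathcal H)$. Since $A$ is simple, $\pi$ is faithful and $\iota$ is injective. Let $\Phi\colon C(X)\to C(\Fb)$ be an equivariant ucp map. Composing the induced map $B\to I(A)$ with $\iota$ gives a ucp extension of $\pi$, so $\iota\circ\Phi$ is multiplicative. For $f\in C(X)$, the element $w:=\Phi(f^\ast f)-\Phi(f)^\ast\Phi(f)$ is positive, and the Schwarz inequality for $\iota$ gives
\[
0\leq\iota(w)\leq\iota(\Phi(f^\ast f))-\iota(\Phi(f))^\ast\iota(\Phi(f))=0.
\]
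Hence $w=0$, and $\Phi$ is a $\ast$-homomorphism. It is dual to a continuous equivariant map $\Fb\to X$, which is surjective by minimality. Thus $X$ is a boundary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $x'\in C(X)\rt\Gamma$ be a self-adjoint upper bound of $M:=\{a\in A\mid a=a^\ast\leq x\}$. We have to show that $x\leq x'$. Both elements belong to $B:=C(Y)\rt\Gamma$ for some metrisable factor $Y$ of $X$, which is again a boundary. The preceding proof provides a pure state $\sigma$ of $A$ with a unique extension to $B$, whose GNS-representation extends to a representation $\widetilde\pi$ of $B$ on the same Hilbert space $\mathcal H$.

Let $\eta\in\mathcal H$ be a unit vector. By Lemma~\ref{lem:transport}, the state $\rho$ of $A$ defined by $\eta$ also has a unique extension to $B$. By the Hahn--Banach theorem, the least value at $x$ of an extension of $\rho$ is $\sup_{a\in M}\rho(a)$. Therefore
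\[
\langle\eta,\widetilde\pi(x)\eta\rangle=\sup_{a\in M}\rho(a)\leq\langle\eta,\widetilde\pi(x')\eta\rangle .
\]
Since $B$ is simple by Theorem~\ref{thm:known}, $\widetilde\pi$ is faithful, and $x\leq x'$ follows.
\end{proof}

\section{Purely infinite crossed products}

In this section $\Gamma$ is an arbitrary countable group. Fix a Markov operator $h=\sum_gm(g)\lambda_g$ and put $r:=\|h\|\leq1$. The next lemma is an operator form of the Harnack inequality for positive eigenfunctions of a random walk.

\begin{lemma}\label{lem:harnack}
For $f\in\ell^\infty(\Gamma)$ with $0\leq f\leq1$ and $t\in\Gamma$, we have
\[
m(t)^2\,\lambda_t^\ast f\lambda_t\leq2f+4(r-h)\qquad\text{in }\mathcal B(\ell^2(\Gamma)).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\ell^2(\Gamma)$, and put $\zeta:=|\xi|$ and $q:=\langle\xi,(r-h)\xi\rangle$. Since $0\leq r-h\leq2$, inequality \eqref{eq:modulus} gives $\|(r-h)\zeta\|^2\leq2\langle\zeta,(r-h)\zeta\rangle\leq2q$. Moreover, $0\leq m(t)\lambda_t\zeta\leq h\zeta$ pointwise. Hence
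\[
m(t)\|f^{1/2}\lambda_t\xi\|=m(t)\|f^{1/2}\lambda_t\zeta\|\leq\|f^{1/2}h\zeta\|\leq r\|f^{1/2}\xi\|+\sqrt{2q}.
\]
Squaring yields $m(t)^2\langle\xi,\lambda_t^\ast f\lambda_t\xi\rangle\leq2\langle\xi,f\xi\rangle+4q$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $X$ be a minimal compact $\Gamma$-space and let $f\in C(X)$ be positive and non-zero. There is $\delta>0$ such that $0\neq(h-r+\delta)_+\precsim f$ in $C(X)\rt\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $f\leq1$. Evaluation along an orbit embeds $C(X)$ equivariantly into $\ell^\infty(\Gamma)$, so the inequality of Lemma~\ref{lem:harnack} holds in $C(X)\rt\Gamma$. By minimality, there are a finite set $T\subseteq\Gamma$ and $\delta>0$ with
\[
4\delta\leq\frac1{|T|}\sum_{t\in T}m(t)^2\lambda_t^\ast f\lambda_t\leq2f+4(r-h).
\]
Thus $z:=h-r+\delta$ satisfies $z\leq f$. It follows that $z_+^3=z_+zz_+\leq z_+fz_+$, and hence $z_+\precsim f$. Finally, $z_+\neq0$ because $r$ lies in the spectrum of $h$.
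\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
\emph{About \textup{(i)}.} By Proposition~\ref{prop:support}, it suffices to show that every non-zero positive $b\in C(X)\rt\Gamma$ Cuntz-dominates a non-zero positive element of $C(X)$. This is well known (compare \cite[Lemma~3.2]{RS12}), and we recall the argument. Assume that $\|\mathbb E(b)\|=1$, and choose a finite sum $b_0=\sum_{g\in S}f_g\lambda_g$ with $\|b-b_0\|<1/8$. Pick $x\in X$ with trivial stabiliser and $\mathbb E(b)(x)>1/2$. There is $k\in C(X)$ with $0\leq k\leq1$, $k(x)=1$ and $k\alpha_g(k)=0$ for $g\in S\setminus\{e\}$. Then $kb_0k=k^2\mathbb E(b_0)$, so $\|kbk-k^2\mathbb E(b)\|<1/4$. Hence $0\neq(k^2\mathbb E(b)-1/4)_+\precsim b$.

\medskip
\emph{About \textup{(ii)}.} The map $Y\to X$ is surjective by minimality of $X$, so $Y$ contains a point with trivial stabiliser. Its orbit is dense, and the action on $Y$ is therefore topologically free. There are unital inclusions
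\[
A\subseteq C(X)\rt\Gamma\subseteq C(Y)\rt\Gamma .
\]
Let $b\in C(Y)\rt\Gamma$ be positive and non-zero. By (i), applied to $Y$, there is a non-zero positive element $a\in A$ with $a\precsim b$. As $C(X)\rt\Gamma$ is purely infinite and simple, $1\precsim a$. Thus $1\precsim b$, as required.
\end{proof}

\end{document}
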